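\documentclass[twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}
\newtheoremstyle{notation}{3pt}{3pt}{}{}{\itshape}{:}{.5em}{\thmname{#1}}
\theoremstyle{notation}
\newtheorem{notation}{Notation}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\V}{\mathbb V}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\tS}{\widetilde S}
\newcommand{\ord}[1]{\leq_{\mathsf{#1}}}
\newcommand{\swap}{\prec_{\mathsf{swap}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\large\bf A short proof that six orders agree\\
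for invariant subspace varieties of rook strips}

\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
Littlewood-Richardson tableaux label the irreducible components of the variety
of embeddings $N_\alpha\to N_\beta$ of nilpotent operators with cokernel
$N_\gamma$. Kosakowska and Schmidmeier proved that the box, extension,
degeneration, hom, boundary and dominance orders on these tableaux coincide
when $\beta\setminus\gamma$ is a horizontal and vertical strip.

We give a short, self-contained proof. Its new part is the passage from
tableaux to extensions, which so far required simultaneous pole decompositions
and a pull-back. We obtain the extension by adding one coordinate function on
$N_\alpha$ to another, and we find its tableau by counting nonzero linear
forms.}

\medskip
\parbox{10cm}{\footnotesize{\bf MSC 2020:} 14L30, 16G20, 47A15, 05E10.}

\medskip
\parbox{10cm}{\footnotesize{\bf Key words:} Invariant subspace,
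Littlewood-Richardson tableau, rook strip, dominance order, extension,
degeneration.}
\end{center}

\section{Introduction}

When a variety is stratified by rank conditions, semicontinuity tells us at once
which strata cannot meet the closure of a given one. The converse question is
harder, since to answer it one has to produce families. For certain varieties of
invariant subspaces, we show that all the families needed are straight lines
given by one formula.

Let $k$ be an algebraically closed field. For a partition $\alpha$ put
$N_\alpha=\bigoplus_c k[T]/(T^{\alpha_c})$. An {\it embedding} is an injective
$k[T]$-linear map between such modules. The embeddings $N_\alpha\to N_\beta$
with cokernel isomorphic to $N_\gamma$ form a subset $\V_{\alpha,\gamma}^\beta$
of $\Hom_k(N_\alpha,N_\beta)$, which we give the Zariski topology. Every
embedding has a Littlewood-Richardson (LR-) tableau, so
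$\V_{\alpha,\gamma}^\beta$ is the disjoint union of strata $\V_\Gamma$, one for
each LR-tableau $\Gamma$ of shape $(\alpha,\beta,\gamma)$.

Kosakowska and Schmidmeier \cite{ks} study six orders on these tableaux. Two are
combinatorial, one records which strata meet the closures of others, and three
come from module theory. The definitions are recalled in
Sections~\ref{sec-LR}, \ref{sec-boundary} and~\ref{sec-alg}, respectively.

\subsection{Rook strips}

A skew diagram is a {\it horizontal strip} if no two of its boxes share a column,
a {\it vertical strip} if no two share a row, and a {\it rook strip} if it is
both. Our purpose is to reprove the main result of \cite{ks}.

\begin{thm}[Kosakowska--Schmidmeier]\label{thm-main}
If $\beta\setminus\gamma$ is a rook strip, then
$$\ord{box},\quad\ord{ext},\quad\ord{deg},\quad\ord{hom},\quad
\ord{boundary},\quad\ord{dom}$$
are one and the same partial order on the LR-tableaux of shape
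$(\alpha,\beta,\gamma)$.
\end{thm}

\subsection{Two statements about swaps}

Each of the orders is easily seen to imply $\ord{dom}$. For the way back we use
only special box moves, called {\it swaps} and written $\Gamma\swap\tG$. They
exchange two values in the companion tableau (Section~\ref{sec-swaps}).

\begin{prop}\label{prop-dom}
Let $\beta\setminus\gamma$ be a rook strip. If $\Gamma<_{\mathsf{dom}}\tG$, then
there is an LR-tableau $\hG$ with $\Gamma\ord{dom}\hG\swap\tG$.
\end{prop}

\begin{prop}\label{prop-line}
Let $\beta\setminus\gamma$ be a horizontal strip. If $\Gamma\swap\tG$, then there
are $f_1\in\V_\Gamma$ and $f_0\in\V_{\tG}$ with $f_1\ord{ext}f_0$ and
$f_1\ord{deg}f_0$.
\end{prop}

The idea behind Proposition~\ref{prop-line} is to work in the submodule. The
tableau of an embedding $f$ depends only on the subspaces $f^{-1}(T^rN_\beta)$ of
$N_\alpha$. We prescribe these subspaces by linear equations and let the
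equations define $f$. For $\tG$ the equations are coordinates with respect to a
Jordan basis. For $\Gamma$, one coordinate is replaced by a sum of two.

\subsection{Related results}

The proof of Theorem~\ref{thm-main} in \cite{ks} imports its two main steps.

The step from box moves to extensions is taken from \cite{ks-box}. There, partial
maps on tableaux are used to decompose two embeddings simultaneously into poles,
that is, indecomposable embeddings of cyclic modules. Two monomorphisms between
the summands are shown to have isomorphic cokernels, and the tableau of the
resulting pull-back is computed. This is the step that we simplify:
Section~\ref{sec-line} replaces all of it. We keep from \cite{ks-box} the plan of
deforming a direct sum of cyclic embeddings through a one-parameter family of
extensions. The construction in \cite{ks-box} also covers some tableaux which are
not horizontal strips; these play no role in Theorem~\ref{thm-main}.

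The step from dominance to box moves is due to Kosakowska, Schmidmeier and Thomas
\cite{kst}, who give one proof using the Bruhat order and one using a direct
algorithm. Proposition~\ref{prop-dom} is their result. The swap we choose is one
of those produced by their algorithm, and we include a brief, complete
verification. Kaniecki and Kosakowska \cite{kk} extend this result to varying
$\alpha$ by reduction to \cite{kst}. They also announce applications to the
algebraic orders in a further preprint, which we have not seen. The easy
Lemmas~\ref{lem-boundary} and~\ref{lem-hom} are proved by the arguments of
\cite{ks}.

Two older ideas enter our construction. Describing an embedding by the height
filtration of the submodule is the viewpoint of valuated groups \cite{hrw}. The
link between invariant flags and standard tableaux goes back to Spaltenstein
\cite{spalt}, and flags obtained by numbering a Jordan basis and switching two
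numbers are a familiar tool for Springer fibers, see for instance \cite{fresse}.

None of these results is assumed below. We take for granted only the classical
fact that an embedding has an LR-tableau, which is needed to state the theorem.

\subsection{Organization of this paper}

Section~\ref{sec-LR} encodes a tableau by an array of ranks and proves
Proposition~\ref{prop-dom}. Section~\ref{sec-boundary} deals with the boundary
order. In Section~\ref{sec-alg} we turn to the algebraic orders and prove
Proposition~\ref{prop-line} and Theorem~\ref{thm-main}. A final complement, not
used for the theorem, recovers the result of \cite{ks,ks-box} on box moves in
arbitrary horizontal strips.

\section{Littlewood-Richardson tableaux and ranks}\label{sec-LR}

\subsection{The dominance order and the box order}

\begin{notation}
As in \cite{ks}, the parts of a partition $\lambda$ are the {\it columns} of its
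diagram. Rows are numbered from the top, and row $r$ has length $\lambda'_r$.
An {\it LR-tableau} $\Gamma$ of shape $(\alpha,\beta,\gamma)$ fills
$\beta\setminus\gamma$ with $\alpha'_i$ entries $i$, for each $i\geq1$. Its rows
increase weakly, its columns increase strictly, and it satisfies the
{\it lattice condition}: to the right of any vertical line, $i$ occurs at least
as often as $i+1$. We write $\gamma^{(i)}$ for the partition formed by $\gamma$
and the boxes with entry at most $i$. The shape $(\alpha,\beta,\gamma)$ is fixed
from now on.
\end{notation}

For $i,r\geq0$ put
$$\rho_\Gamma(i,r)=\text{the number of entries greater than $i$ in the first $r$
rows of $\Gamma$}.$$
The first $r$ rows of $\gamma^{(i)}$ contain
$\beta'_1+\cdots+\beta'_r-\rho_\Gamma(i,r)$ boxes. In particular, $\rho_\Gamma$
determines $\Gamma$.

\begin{defin}
We write $\Gamma\ord{dom}\tG$ if, for all $i$ and $r$, the first $r$ rows of
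$\gamma^{(i)}$ contain at most as many boxes as those of
$\widetilde\gamma^{(i)}$.
\end{defin}

Thus $\ord{dom}$ is a partial order, and
\begin{equation}\label{eq-dom}
\Gamma\ord{dom}\tG\quad\Longleftrightarrow\quad
\rho_\Gamma(i,r)\geq\rho_{\tG}(i,r)\ \text{ for all } i,r.
\end{equation}

\begin{defin}
Let $\beta\setminus\gamma$ be a horizontal strip. There is a {\it box move} from
the LR-tableau $\Gamma$ to the LR-tableau $\tG$ if, for some $x<y$ and $q<\ell$,
one gets $\Gamma$ from $\tG$ by exchanging an entry $x$ in row $q$ with an entry
$y$ in row $\ell$ and sorting these two rows. The order $\ord{box}$ is the
reflexive and transitive closure of this relation.
\end{defin}

For such a move we have
\begin{equation}\label{eq-box}
\rho_\Gamma(i,r)-\rho_{\tG}(i,r)=
\begin{cases}1&\text{if $x\leq i<y$ and $q\leq r<\ell$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Hence $\ord{box}$ implies $\ord{dom}$.

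\subsection{Swaps generate the dominance order (for rook strips)}
\label{sec-swaps}

Let $\beta\setminus\gamma$ be a horizontal strip, and let
$D=\{(i,c):1\leq i\leq\alpha_c\}$ be the diagram of $\alpha$. To keep the two
diagrams apart, we speak of {\it cells} and {\it values} in $D$, and of boxes and
entries in $\beta\setminus\gamma$.

Consider a filling $\Gamma$ of $\beta\setminus\gamma$ with $\alpha'_i$ entries
$i$ and weakly increasing rows. Its {\it companion} (compare \cite{leeuwen}) is
the filling $S$ of $D$ given by
$$S(i,c)=\text{the row of $\Gamma$ containing the $c$-th entry $i$ from the
right}.$$
This is a bijection onto the fillings of $D$ with weakly increasing rows in which
each value $r$ occurs $\beta'_r-\gamma'_r$ times. The lattice condition says that
the $c$-th entry $i+1$ lies to the left of the $c$-th entry $i$. In a horizontal
strip with weakly increasing rows, this means that it lies in a strictly lower
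row. So {\it $\Gamma$ is an LR-tableau if and only if the columns of $S$ increase
strictly.} Moreover, $\rho_\Gamma(i,r)$ is the number of cells below row $i$
which have value at most $r$. We denote the companion of $\tG$ by $\tS$.

\begin{defin}
Two LR-tableaux are related by a {\it swap}, $\Gamma\swap\tG$, if $S$ arises from
$\tS$ by exchanging the values in two cells $z=(x,c)$ and $z'=(y,d)$ such that
\begin{equation}\label{eq-swap}
x<y\qquad\text{and}\qquad q:=\tS(z)<\ell:=\tS(z').
\end{equation}
\end{defin}

A swap is a box move with the same $x,y,q,\ell$, so (\ref{eq-box}) applies to it.

\begin{proof}[Proof of Proposition~\ref{prop-dom}]
For a rook strip, the values in a companion are distinct. Let $p$ be the largest
value which occupies different cells in $S$ and $\tS$. The cells with values at
most $p$ form the same Young diagram $E$ in both, so
$\rho_\Gamma(i,p)=\rho_{\tG}(i,p)$ for all $i$. Say $p$ is in the cell $z=(x,c)$
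of $S$ and in row $x'$ of $\tS$. These positions are different corners of $E$, so
$x'\neq x$. Since $x'<x$ would give $\rho_\Gamma(x',p-1)<\rho_{\tG}(x',p-1)$, we
have $x'>x$.

Put $q=\tS(z)$, so $q<p$. Read $E$ row by row from left to right, starting with
row $x$, and let $z'=(y,d)$ be the first cell with $\ell:=\tS(z')>q$. It exists
because $x'>x$. Also $y>x$, because $z$ ends row $x$ of $E$.

Exchange the values $q$ and $\ell$ in $\tS$. The value at $z$ rises to
$\ell\leq p$, while its right and lower neighbors, if any, lie outside $E$ and
have values greater than $p$. The value at $z'$ drops to $q$, while its left and
upper neighbors, if any, were read before $z'$ and differ from the corner $z$,
so they have values less than $q$. Hence rows and columns still increase, and we
obtain the companion of an LR-tableau $\hG\swap\tG$.

By (\ref{eq-dom}) and (\ref{eq-box}), it remains to show that
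$\rho_\Gamma(i,r)>\rho_{\tG}(i,r)$ for $x\leq i<y$ and $q\leq r<\ell$. For either
tableau, $\rho(x-1,r)-\rho(i,r)$ counts the cells in rows $x,\ldots,i$ of $E$
which have value at most $r$. In $\tS$ all cells in these rows of $E$ count, by
the choice of $z'$. In $S$ the cell $z$ does not. Therefore
\[\rho_\Gamma(i,r)-\rho_{\tG}(i,r)>
\rho_\Gamma(x-1,r)-\rho_{\tG}(x-1,r)\geq0.\qedhere\]
\end{proof}

\subsection{The tableau of an embedding}

Write $A=N_\alpha$ and $B=N_\beta$. For an embedding $f:A\to B$, the Jordan types
of the modules $B/f(T^iA)$, $i\geq0$, are the partitions $\gamma^{(i)}$ of an
LR-tableau \cite[II.3]{macd}. By definition, $\V_\Gamma$ consists of the
embeddings for which this tableau is $\Gamma$.

\begin{lem}\label{lem-rank}
An embedding $f:A\to B$ lies in $\V_\Gamma$ if and only if, for all $i,r\geq0$,
the induced map $T^iA\to B/T^rB$ has rank $\rho_\Gamma(i,r)$.
\end{lem}

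\begin{proof}
The target has dimension $\beta'_1+\cdots+\beta'_r$. The cokernel is $M/T^rM$ for
$M=B/f(T^iA)$, and its dimension is $\lambda'_1+\cdots+\lambda'_r$ if $M$ has
type $\lambda$. So the rank is $\rho_\Gamma(i,r)$ for all $r$ exactly when
$\lambda=\gamma^{(i)}$.
\end{proof}

\section{The boundary order}\label{sec-boundary}

\begin{defin}
The order $\ord{boundary}$ is the transitive closure of the relation which holds
for $(\Gamma,\tG)$ when $\V_{\tG}$ meets the closure of $\V_\Gamma$.
\end{defin}

\begin{lem}\label{lem-boundary}
For every shape, $\ord{boundary}$ implies $\ord{dom}$.
\end{lem}

\begin{proof}
The condition that $T^iA\to B/T^rB$ have rank at most $\rho_\Gamma(i,r)$ is
closed and holds on $\V_\Gamma$. If a point of $\V_{\tG}$ satisfies it, then
$\rho_{\tG}(i,r)\leq\rho_\Gamma(i,r)$ by Lemma~\ref{lem-rank}. Now use
(\ref{eq-dom}).
\end{proof}

\section{The algebraic orders}\label{sec-alg}

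Morphisms of embeddings are commutative squares, and exactness is understood
componentwise. Let $f,g\in\V_{\alpha,\gamma}^\beta$.
\begin{itemize}
\item $f\ord{ext}g$ means that, up to isomorphism, $g$ is reached from $f$ in
finitely many steps, each replacing the middle term of a short exact sequence of
embeddings by the direct sum of the end terms.
\item $f\ord{deg}g$ means that $g$ lies in the closure of the orbit of $f$ under
$\Aut_{k[T]}(A)\times\Aut_{k[T]}(B)$.
\item $f\ord{hom}g$ means that $\dim\Hom(f,h)\leq\dim\Hom(g,h)$ for all
embeddings $h$.
\end{itemize}

\begin{defin}
For $\mathsf x\in\{\mathsf{ext},\mathsf{deg},\mathsf{hom}\}$, the order $\ord{x}$
on LR-tableaux is the transitive closure of the relation which holds for
$(\Gamma,\tG)$ when $f\ord{x}g$ for some $f\in\V_\Gamma$ and $g\in\V_{\tG}$.
\end{defin}

As $\V_\Gamma$ is a union of orbits, $\ord{deg}$ implies $\ord{boundary}$. As
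$\Hom(-,h)$ is left exact, $\ord{ext}$ implies $\ord{hom}$.

\subsection{The hom-order implies dominance}

\begin{lem}\label{lem-hom}
For every shape, $\ord{hom}$ implies $\ord{dom}$.
\end{lem}

\begin{proof}
Let $h$ be the inclusion of $\ker T^i$ in $N_{(r)}$, and let $f\in\V_\Gamma$. A
morphism $f\to h$ is the same as a $k[T]$-linear map $B\to N_{(r)}$ which kills
$f(T^iA)$. Hence
$$\dim\Hom(f,h)=\dim\Hom_{k[T]}(N_{\gamma^{(i)}},N_{(r)})
=\sum_j\min\{\gamma^{(i)}_j,r\}.$$
This is the number of boxes in the first $r$ rows of $\gamma^{(i)}$.
\end{proof}

\subsection{A swap gives an extension and a degeneration}\label{sec-line}

\begin{proof}[Proof of Proposition~\ref{prop-line}]
Let $z=(x,c)$, $z'=(y,d)$, $q$ and $\ell$ be as in (\ref{eq-swap}). Since
$S(z)>S(z')$ and the columns of $S$ increase, we have $c\neq d$.

Let $a_j$ generate the $j$-th Jordan block of $A$. The vectors $T^{i-1}a_j$ with
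$(i,j)\in D$ form a basis of $A$, and those below row $i$ span $T^iA$. Let
$\xi_w$, $w\in D$, be the coordinate functions for this basis. Then
$\xi_wT=\xi_{w^-}$, where $w^-$ is the cell directly above $w$, and $\xi_wT=0$ if
$w$ is in the first row. Each entry of $\tG$ sits at the bottom of its own column
of $\beta$, so
$$B=B_0\oplus\bigoplus_{w\in D}k[T]\,b_w,$$
where $b_w$ generates a Jordan block of size $\tS(w)$ and $B_0$ comes from the
columns without entry. For $t\in k$ put
$$\varphi_z=\xi_z+t\,\xi_{z'},\qquad\varphi_w=\xi_w\quad(w\neq z),\qquad
\Phi_r=\operatorname{span}\{\varphi_w:\tS(w)\leq r\},$$
and define $f_t:A\to B$ by
\begin{equation}\label{eq-f}
f_t(a)=\sum_{w\in D}\ \sum_{m=1}^{\tS(w)}
\varphi_w\big(T^{\tS(w)-m}a\big)\,T^{m-1}b_w.
\end{equation}

\smallskip\noindent
{\it Step 1: $\Phi_rT\subseteq\Phi_{r-1}$ for $r\geq1$.}
We check that $\varphi_wT\in\Phi_{\tS(w)-1}$, starting with the term
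$\xi_wT=\xi_{w^-}$. If $w^-\neq z$, this is $\varphi_{w^-}$, and
$\tS(w^-)<\tS(w)$. If $w^-=z$, it is $\varphi_z-t\varphi_{z'}\in\Phi_\ell$, and
$\ell=S(z)<S(w)=\tS(w)$. The only other term is $t\,\xi_{z'}T$ in $\varphi_zT$.
It equals $t\varphi_v$ for the cell $v$ above $z'$, and
$\tS(v)=S(v)<S(z')=\tS(z)$.

\smallskip\noindent
{\it Step 2: $f_t$ is an embedding, and $f_t^{-1}(T^rB)$ is the common kernel of
$\Phi_r$.}
By Step~1, the form $\varphi_wT^{\tS(w)-m}$ lies in $\Phi_m$ for
$0\leq m\leq\tS(w)$. For $m=0$ it is therefore zero, and shifting $m$ in
(\ref{eq-f}) gives $f_t(Ta)=Tf_t(a)$. Next, $f_t(a)\in T^rB$ if and only if all
these forms with $m\leq r$ vanish at $a$. They lie in $\Phi_r$ and include its
generators (take $m=\tS(w)$), so they span $\Phi_r$. For large $r$, the space
$\Phi_r$ is the whole dual of $A$, so $f_t$ is injective.

\smallskip\noindent
{\it Step 3: $f_0\in\V_{\tG}$ and $f_1\in\V_\Gamma$.}
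By Step~2, the rank of $T^iA\to B/T^rB$ is the dimension of the restriction of
$\Phi_r$ to $T^iA$. If $t=0$, or $r<q$, or $r\geq\ell$, then $\Phi_r$ is spanned
by the $\xi_w$ with $\tS(w)\leq r$, and this dimension is $\rho_{\tG}(i,r)$.

Let $t=1$ and $q\leq r<\ell$. Now $\varphi_z$ is among the generators of $\Phi_r$
and $\varphi_{z'}$ is not. So the generators involve pairwise disjoint sets of
coordinates, and the rank is the number of generators which are nonzero on
$T^iA$. The form $\xi_z+\xi_{z'}$ is nonzero there exactly for $i<y$, whereas
$\xi_z$ is so exactly for $i<x$. Thus the rank is $\rho_{\tG}(i,r)+1$ if
$x\leq i<y$, and $\rho_{\tG}(i,r)$ otherwise. The claim follows from
(\ref{eq-box}) and Lemma~\ref{lem-rank}.

\smallskip\noindent
{\it Step 4: $f_1\ord{ext}f_0$ and $f_1\ord{deg}f_0$.}
Put $A'=k[T]a_c$ and $B'=\bigoplus_ik[T]b_{(i,c)}$, and let $A''$ and $B''$ be
the sums of the remaining summands of $A$ and $B$. The cell $z$ is in column $c$
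and $z'$ is not. So (\ref{eq-f}) has the form
$$f_t=\begin{pmatrix}f'&t\,g\\0&f''\end{pmatrix}:
A'\oplus A''\longrightarrow B'\oplus B''$$
with $f'$, $f''$, $g$ independent of $t$. Hence $f_0=f'\oplus f''$, and there is
a short exact sequence of embeddings $0\to f'\to f_1\to f''\to0$. For $t\neq0$,
multiplication by $t$ on $A'$ and on $B'$ carries $f_1$ to $f_t$. So $f_0$ lies
in the closure of the orbit of $f_1$.
\end{proof}

\begin{ex}
Let $\alpha=(3,2)$, $\beta=(5,4,3,2,1)$ and $\gamma=(4,3,2,1)$. Let $\Gamma$ and
$\tG$ have the entries $1,2,3,1,2$ and $1,2,1,3,2$, read from the top. Their
companions are
$$S=\begin{matrix}1&\mathbf4\\2&5\\\mathbf3\end{matrix}\qquad\qquad
\tS=\begin{matrix}1&\mathbf3\\2&5\\\mathbf4\end{matrix}$$
so $z=(1,2)$ and $z'=(3,1)$. If $b_r$ denotes the generator of the block of size
$r$, then (\ref{eq-f}) reads
$$f_t(a_1)=b_1+b_2+Tb_4+t\,b_3,\qquad f_t(a_2)=T^2b_3+T^3b_5.$$
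The vector $f_t(T^2a_1)=T^3b_4+t\,T^2b_3$ lies in $T^3B$ only for $t=0$.
Accordingly, the entry $3$ is in row $4$ for $t=0$ and in row $3$ otherwise.
\end{ex}

\subsection{The six orders agree (for rook strips)}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose $\Gamma\ord{dom}\tG$. There are finitely many tableaux, and a swap is a
strict relation in the dominance order. So repeated use of
Proposition~\ref{prop-dom} joins $\Gamma$ to $\tG$ by a chain of swaps. Thus
$\Gamma\ord{box}\tG$, and Proposition~\ref{prop-line} gives $\Gamma\ord{ext}\tG$
and $\Gamma\ord{deg}\tG$. With (\ref{eq-box}) and Lemmas~\ref{lem-boundary}
and~\ref{lem-hom} we obtain three cycles of implications:
$$\begin{array}{l}
\mathsf{dom}\Rightarrow\mathsf{box}\Rightarrow\mathsf{dom},\\[2pt]
\mathsf{dom}\Rightarrow\mathsf{deg}\Rightarrow\mathsf{boundary}
\Rightarrow\mathsf{dom},\\[2pt]
\mathsf{dom}\Rightarrow\mathsf{ext}\Rightarrow\mathsf{hom}
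\Rightarrow\mathsf{dom}.
\end{array}$$
So all six relations equal the partial order $\ord{dom}$.
\end{proof}

\subsection{A complement on horizontal strips}

Proposition~\ref{prop-line} does not need a vertical strip. It therefore also
yields the sufficient criterion of \cite{ks,ks-box} for horizontal strips. We
only have to factor a box move into swaps, as is done for rook strips in
\cite[Lemma~3.1]{kst}.

\begin{cor}
If $\beta\setminus\gamma$ is a horizontal strip, then $\ord{box}$ implies
$\ord{ext}$, $\ord{deg}$ and $\ord{boundary}$.
\end{cor}

\begin{proof}
We show by induction on $\ell-q$ that a box move from $\Gamma$ to $\tG$ with data
$x,y,q,\ell$ is a chain of swaps. Suppose that no row strictly between $q$ and
$\ell$ contains $x$ or $y$. In $\tS$, exchange the last value $q$ in row $x$ with
the first value $\ell$ in row $y$. Both rows stay sorted, so the result is $S$,
and the move is a swap.

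Suppose next that row $m$ contains $y$, where $q<m<\ell$. Obtain $\hG$ from $\tG$
by exchanging this $y$ with an $x$ in row $q$ and sorting. This splits the move
into two shorter ones, provided that $\hG$ is an LR-tableau. Let $n_i(r)$,
$\widetilde n_i(r)$, $\widehat n_i(r)$ count the entries $i$ in the first $r$
rows of $\Gamma$, $\tG$, $\hG$. The columns of a companion increase strictly if
and only if its counts satisfy $n_{i+1}(r)\leq n_i(r-1)$ for all $i,r\geq1$. Now
$\widehat n_i(r)$ equals $n_i(r)$ for $r<m$ and $\widetilde n_i(r)$ for
$r\geq m$. So only $r=m$ has to be checked, and there
\begin{align*}
\widetilde n_{i+1}(m)&\leq\widetilde n_i(m-1)\leq n_i(m-1)\qquad(i\neq x),\\
\widetilde n_{x+1}(m)&\leq n_{x+1}(m)\leq n_x(m-1).
\end{align*}
If row $m$ contains $x$ instead, the same argument applies with $\Gamma$, $\tG$
interchanged and $x$, $y$ interchanged.
\end{proof}

\end{document}
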